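\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kE}{\kappa_{\partial E}}
\newcommand{\kF}{\kappa_{\partial F}}

\title[Eigenvalue estimates through pointwise bounds]{Eigenvalue estimates for Fourier concentration operators through pointwise bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Concentration operator, plunge region, discrete Fourier transform, reproducing kernel}
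\subjclass[2020]{47B35, 47A75, 42B10}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the estimates of Marceca, Romero and Speckbacher for the number of intermediate eigenvalues of a Fourier concentration operator on two domains with maximally Ahlfors regular boundaries. The proof treats the continuous and the discrete Fourier transform at once, and lowers the power of the logarithm in their bounds from $2d(1+\alpha)+1$ to $d$.

The number of intermediate eigenvalues is realized as the dimension of a space of bandlimited functions. We bound the values of these functions in terms of the distance to the spatial boundary, and integrate. No wave packets, Schatten quasi-norms, decompositions of the operator, or spectral estimates for model domains are needed.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $E,F\subseteq\R^d$ be compact, and let $\F f(\xi)=\widehat f(\xi)=\int f(x)e^{-2\pi i x\xi}\,dx$. The \emph{Fourier concentration operator}
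\begin{equation}\label{eq_S}
S=\chi_F\F^{-1}\chi_E\F\chi_F
\end{equation}
on $L^2(\R^d)$ measures how much of the energy of a function supported on $F$ can be carried by frequencies in $E$. Its eigenvalues $\lambda_n$, listed with multiplicity, lie in $[0,1]$ and cluster at the two endpoints. The exceptions form the \emph{plunge region}
\[
M_\eps(S)=\{n\in\N:\ \eps<\lambda_n<1-\eps\},\qquad \eps\in(0,1/2).
\]

For two intervals and fixed $\eps$, the asymptotic size of this set was found by Landau and Widom \cite{LW}. Bounds that are explicit in $\eps$ were given for intervals in \cite{Is,KRD}, among other works, and for a cube and a symmetric convex body in \cite{IM}. Marceca, Romero and Speckbacher \cite{MRS} were the first to obtain such bounds for two domains with no convexity or symmetry. Their Euclidean estimate has since been sharpened in \cite{HIM,KL,Az}. In this article we prove the three main theorems of \cite{MRS}, in a stronger form, by a more direct argument.

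\subsection{The Euclidean space}

Throughout, $d\geq2$, and $|\partial X|=\Hd(\partial X)$ is the $(d-1)$-dimensional Hausdorff measure of the boundary of $X\subseteq\R^d$. As in \cite{MRS}, a compact set $X$ has \emph{maximally Ahlfors regular boundary} with constant $\kappa_{\partial X}>0$ if
\begin{equation}\label{eq_reg}
\Hd\big(\partial X\cap B_r(x)\big)\geq\kappa_{\partial X}\, r^{d-1},
\qquad x\in\partial X,\quad 0<r\leq \eta_X:=|\partial X|^{1/(d-1)}.
\end{equation}
We always assume that $0<|\partial X|<\infty$, since otherwise the theorems of \cite{MRS} say nothing. The choice $r=\eta_X$ then shows that $\kappa_{\partial X}\leq1$. Our bounds are expressed through the function
\[
\Phi(\gamma,\eps)=\gamma\cdot\log(1/\eps)\cdot\log\Big(2+\frac{\gamma^{1/(d-1)}}{\log(1/\eps)}\Big)+\log(1/\eps)^d .
\]

\begin{theorem}\label{th1}
Let $E,F\subseteq\R^d$ be compact sets with maximally Ahlfors regular boundaries. Then, for all $\eps\in(0,1/2)$, the operator \eqref{eq_S} satisfies
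\begin{equation}\label{eq_main}
\#M_\eps(S)\leq \frac{C_d}{\kE\,\kF}\cdot\Phi\big(|\partial E||\partial F|,\eps\big).
\end{equation}
In particular, if $|\partial E||\partial F|\geq1$, then
\begin{equation}\label{eq_simple}
\#M_\eps(S)\leq C'_d\cdot\frac{|\partial E|}{\kE}\cdot\frac{|\partial F|}{\kF}\cdot
\log\Big(\frac{|\partial E||\partial F|}{\eps}\Big)^{d}.
\end{equation}
The constants $C_d,C_d'$ depend only on $d$.
\end{theorem}

To pass from \eqref{eq_main} to \eqref{eq_simple}, let $\gamma\geq1$ and $\Lambda=\log(\gamma/\eps)\geq\log2$. The argument of the second logarithm in $\Phi$ is at most $4\gamma\leq(\gamma/\eps)^2$. Hence $\Phi(\gamma,\eps)\leq2\gamma\Lambda^2+\Lambda^d$, which is at most a dimensional multiple of $\gamma\Lambda^d$.

Since $\kE\leq1$ and $\Lambda\geq\log2$, \eqref{eq_simple} implies in turn that, for every $\alpha\in(0,1/2)$,
\begin{equation}\label{eq_mrs}
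\#M_\eps(S)\leq A_{\alpha,d}\cdot\frac{|\partial E|}{\kE}\cdot\frac{|\partial F|}{\kF}\cdot
\log\Big(\frac{|\partial E||\partial F|}{\kE\,\eps}\Big)^{2d(1+\alpha)+1}.
\end{equation}
This is \cite[Theorem 1.1]{MRS}.

\subsection{Discretization of continuous domains}

For a resolution $L>0$ and a function $f\in L^2((-L/2,L/2)^d)$, let $\F_Lf$ be the restriction of $\widehat f$ to the lattice $L^{-1}\Z^d$. If $F\subseteq(-L/2,L/2)^d$, the discretized version of \eqref{eq_S} is
\begin{equation}\label{eq_T}
T=\chi_F\F_L^{-1}\chi_{E}\F_L\chi_F .
\end{equation}
It depends on $E$ only through $E\cap L^{-1}\Z^d$.

\begin{theorem}\label{th2}
Let $E,F$ be as in Theorem \ref{th1}, and let $L\geq|\partial E|^{-1/(d-1)}$ be such that $F\subseteq(-L/2,L/2)^d$. Then the conclusions of Theorem \ref{th1} hold with the operator \eqref{eq_T} in place of $S$, with constants that depend only on $d$.
\end{theorem}

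The resulting analogue of \eqref{eq_mrs} is \cite[Theorem 1.2]{MRS}.

\subsection{The discrete Fourier transform}

For a finite non-empty set $\Omega\subseteq\Z^d$, let $\partial\Omega$ consist of the points of $\Omega$ at distance $1$ from $\Z^d\smallsetminus\Omega$. This boundary is \emph{maximally Ahlfors regular} with constant $\kappa_{\partial\Omega}>0$ if
\begin{equation}\label{eq_dreg}
\#\big(\partial\Omega\cap(j+[-n/2,n/2)^d)\big)\geq\kappa_{\partial\Omega}\,n^{d-1}
\end{equation}
for all $j\in\partial\Omega$ and all integers $1\leq n\leq(\#\partial\Omega)^{1/(d-1)}$.

\begin{theorem}\label{th3}
Let $\Omega\subseteq\Z^d$ be finite and $F\subseteq(-1/2,1/2)^d$ compact, both with maximally Ahlfors regular boundary. Then, for all $\eps\in(0,1/2)$,
\[
\#M_\eps\big(\chi_F\F_1^{-1}\chi_\Omega\F_1\chi_F\big)\leq
\frac{C_d}{\kappa_{\partial\Omega}\,\kF}\cdot\Phi\big(\#\partial\Omega\cdot|\partial F|,\eps\big).
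\]
\end{theorem}

Taking $n=1$ in \eqref{eq_dreg} gives $\kappa_{\partial\Omega}\leq1$, so \cite[Theorem 1.3]{MRS} follows in the same way as \eqref{eq_mrs}.

\subsection{One sided estimates}

The corresponding bound in \cite{MRS} for the eigenvalue distribution improves accordingly.

\begin{rem}\label{rem_N}
In the setting of Theorem \ref{th1}, if $|\partial E||\partial F|\geq1$ and $\eps\in(0,1)$, then
\[
\big|\#\{n:\lambda_n>\eps\}-|E||F|\big|\leq C_d\cdot\frac{|\partial E|}{\kE}\cdot\frac{|\partial F|}{\kF}\cdot
\log\Big(\frac{|\partial E||\partial F|}{\min\{\eps,1-\eps\}}\Big)^{d}.
\]
\end{rem}

\subsection{Methods and related literature}

The earlier proofs for two general domains share one scheme. A Hankel operator is cut into pieces indexed by cubes, the singular values of each piece are estimated, and the pieces are put together by the triangle inequality for $p$-Schatten quasi-norms, with $p\asymp1/\log(1/\eps)$. In \cite{MRS} the pieces are estimated with frames of Gevrey wave packets. Hughes, Israel and Mayeli \cite{HIM} decompose both domains and use eigenvalue bounds for pairs of cubes. Kulikov and Dam Larsen \cite{KL} use Whitney cubes and reduce the pieces to tensor products of one dimensional operators.

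The closest work to ours is that of Azimifard \cite[Part I]{Az}. For each Whitney cube, he smooths $\chi_E$ with a positive bandlimited kernel and cuts the remainder along a grid of frequency cubes. He then bounds the singular values for each pair of cubes by Taylor expansion, and sums the quasi-norms. For the pair $(E,cF)$, with $c\geq2$ and $\log(1/\eps)=O(c)$, this gives a bound of the same order in $c$ and $\eps$ as \eqref{eq_main}. His constant depends on the sets, whose boundaries only need to have finite upper Minkowski content. Thus we claim no priority for this order in the Euclidean case. It was conjectured in \cite{KL}, where it is also shown to be attained by cubes in a wide range of $\eps$.

Our proof does not follow that scheme, and the operator is never decomposed. Let $P$ be the projection onto functions with frequencies in $E$. We show that if $h$ vanishes on a ball of radius $r$, then at the center of the ball $Ph$ obeys, up to a small error, the pointwise bound of a function whose frequencies lie within distance $\asymp\log(1/\eps)/r$ of $\partial E$ (Lemma \ref{lem:point}). The plunge region provides a space of functions $h$ that vanish on all of $F$. After multiplying the functions $Ph$ by one bandlimited weight, we bound the dimension of that space by integrating the pointwise estimate. Apart from the spectral theorem for compact operators, the analytic tools are Plancherel's theorem and the Cauchy--Schwarz inequality. They work equally well on a torus, so no limiting argument is needed.

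Several ingredients are borrowed. The factorization of $T-T^2$ through a Hankel operator is standard and appears in \cite{MRS,HIM,KL,Az}. Lemma \ref{lem:geo} and the reduction in Section \ref{sec_dis} follow \cite{MRS}, with a packing argument as in \cite{HIM}. The kernel in Lemma \ref{lem:ker} is of the classical Jackson type. Such a kernel, and the exact cancellation due to its compact spectrum, were applied to this problem in \cite[Lemmas 8.1 and 8.2]{Az}. Bounding the dimension of a concentrated space of bandlimited functions through its reproducing kernel, and improving concentration with a bandlimited factor, are familiar from work on Landau's density theorems \cite{La,NO,OU}. To our knowledge, what is new is Lemma \ref{lem:point} and its use in such a dimension count.

Section \ref{sec_pre} contains notation and geometric preliminaries, and Section \ref{sec_point} the pointwise estimate. Theorems \ref{th1} and \ref{th2} are proved together in Section \ref{sec_two}. Theorem \ref{th3} and Remark \ref{rem_N} are deduced in Sections \ref{sec_dis} and \ref{sec_rem}.

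\section{Preliminaries}\label{sec_pre}

\subsection{Notation}

The constants implied by $\lesssim$ and $\asymp$ depend only on $d$. Balls are open, and $B_r=B_r(0)$.

For $L<\infty$, let $G=\R^d/L\Z^d$ with Lebesgue measure, and let $\mu=L^{-d}\sum_{j\in\Z^d}\delta_{j/L}$. Functions on $G$ are also regarded as periodic functions on $\R^d$. We include the Euclidean case as $L=\infty$: then $G=\R^d$, $\mu$ is Lebesgue measure, $\F_L=\F$ and $1/L=0$. In both cases $\|\cdot\|$ is the norm of $L^2(G)$, the map $\F_L:L^2(G)\to L^2(\mu)$ is unitary, and
\begin{equation}\label{eq_inv}
f(x)=\int\F_Lf(\zeta)\,e^{2\pi ix\zeta}\,d\mu(\zeta)
\end{equation}
in the $L^2$ sense. If $\F_Lf$ vanishes outside a bounded Borel set $K$, then $f$ is smooth and, by Cauchy--Schwarz,
\begin{equation}\label{eq_sup}
|f(y)|^2\leq\mu(K)\,\|f\|^2,\qquad y\in G.
\end{equation}

We write $P=\F_L^{-1}\chi_E\F_L$ and $T=\chi_FP\chi_F$, so that $T=S$ when $L=\infty$. The operator $\chi_E\F_L\chi_F$ has a kernel of modulus one on $E\times F$, and is therefore Hilbert--Schmidt. Hence $T$ is compact, with $\tr(T)=\mu(E)|F|$.

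\subsection{Boundary regularity}

For $X\subseteq\R^d$ and $t>0$, let
\[
\partial_tX=\{x\in\R^d:\ \dist(x,\partial X)\leq t\}.
\]
Condition \eqref{eq_reg} enters the proof only through the next lemma.

\begin{lemma}\label{lem:geo}
Let $X\subseteq\R^d$ be compact with maximally Ahlfors regular boundary.
\begin{enumerate}[label=(\roman*)]
\item For $t>0$ we have $|\partial_tX|\lesssim\kappa_{\partial X}^{-1}\big(|\partial X|\,t+t^d\big)$. If $t\geq1/L$, the same bound holds for $\mu(\partial_tX)$.
\item For $x\in X$ we have $\dist(x,\partial X)\lesssim\eta_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a maximal family $x_1,\dots,x_n\in\partial X$ with mutual distances at least $2t$. The balls $B_t(x_i)$ are disjoint, so \eqref{eq_reg} gives $n\,\kappa_{\partial X}\min\{t,\eta_X\}^{d-1}\leq|\partial X|$. That is,
\[
n\,t^d\leq\kappa_{\partial X}^{-1}\max\{|\partial X|\,t,\ t^d\}.
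\]
By maximality, the balls $B_{3t}(x_i)$ cover $\partial_tX$. Each has volume at most $(6t)^d$ and $\mu$-measure at most $(6t+1/L)^d$.

(ii) Let $r=\dist(x,\partial X)$, so that $B_r(x)\subseteq X$. As $X$ is bounded, every line that meets this ball meets $\partial X$. The orthogonal projection of $\partial X$ onto a hyperplane therefore contains a $(d-1)$-dimensional ball of radius $r$. Projections do not increase $\Hd$, so $r^{d-1}\lesssim|\partial X|$.
\end{proof}

For $a>0$, the unitary dilation $f\mapsto a^{-d/2}f(\cdot/a)$ turns the operator $T$ of the triple $(E,F,L)$ into that of $(a^{-1}E,aF,aL)$. This leaves $\kE$, $\kF$ and $|\partial E||\partial F|$ unchanged. Choosing $a=\eta_E$, we see that it suffices to prove Theorems \ref{th1} and \ref{th2} when
\begin{equation}\label{eq_norm}
|\partial E|=1\qquad\text{and}\qquad 1\leq L\leq\infty .
\end{equation}
In Sections \ref{sec_point} and \ref{sec_two} we assume \eqref{eq_norm} and fix $\eps\in(0,1/2)$.

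\section{A pointwise estimate}\label{sec_point}

\subsection{A bandlimited kernel}

We need one auxiliary function.

\begin{lemma}\label{lem:ker}
There are a number $s\geq1$ with $s\asymp\log(1/\eps)$ and an even Schwartz function $k\geq0$ on $\R^d$ such that
\[
\int k(z)\,dz=1,\qquad\supp\widehat k\subseteq B_s,\qquad\int_{|z|\geq1}|z|^d\,k(z)\,dz\leq\eps .
\]
\end{lemma}

\begin{proof}
Fix a real even $\psi\in C_c^\infty(\R^d)$ with $\int\psi=2$. Let $b(z)=\widehat\psi(az)^2$, with $a$ so large that $b(z)\leq1/(2|z|)$ for $|z|\geq1$, and choose $R\geq1$ with $\supp\widehat b\subseteq B_R$. These choices depend only on $d$. Since $b\geq0$, and $b\geq1$ near the origin, we have $\int b^m\gtrsim1$ uniformly in $m\in\N$. For $m\geq2d+1$, the function $k=b^m/\int b^m$ satisfies $\supp\widehat k\subseteq B_{mR}$ and
\[
\int_{|z|\geq1}|z|^dk(z)\,dz\lesssim2^{-m}\int_{|z|\geq1}|z|^{-d-1}dz\lesssim2^{-m}.
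\]
Take a sufficiently large $m\asymp\log(1/\eps)$, and $s=mR$.
\end{proof}

From now on, $k$ and $s$ are as in Lemma \ref{lem:ker}.

\subsection{Projections of functions that vanish on a ball}

The following lemma is the main step.

\begin{lemma}\label{lem:point}
Let $s\leq r\leq L/2$, and suppose that $h\in L^2(G)$ vanishes on $B_r(y)$. Then
\[
|Ph(y)|\lesssim\Big(\frac{s}{\kE\,r}\Big)^{1/2}\Big(\|Ph\|_{L^2(B_r(y))}+\eps\|h\|\Big).
\]
\end{lemma}

\begin{proof}
As $P$ commutes with translations, we may assume that $y=0$. Put $t=s/r$, so that $1/L\leq t\leq1$, and let $\varphi(x)=\widehat k(tx)$. Then
\[
\supp\varphi\subseteq B_r,\qquad|\varphi|\leq\varphi(0)=1,\qquad\widehat\varphi(\xi)=t^{-d}k(\xi/t).
\]
The function $v=\varphi\cdot Ph$ belongs to $C_c^\infty(\R^d)$, and $|Ph(0)|=|v(0)|\leq\int_{\R^d}|\widehat v|$. We split this integral in two.

Near $\partial E$, Cauchy--Schwarz, Plancherel's theorem and Lemma \ref{lem:geo}(i) give
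\begin{equation}\label{eq_near}
\int_{\partial_tE}|\widehat v|\leq|\partial_tE|^{1/2}\,\|v\|_{L^2(\R^d)}
\lesssim(t/\kE)^{1/2}\,\|Ph\|_{L^2(B_r)}.
\end{equation}

Away from $\partial E$ we use that $\varphi h=0$. By \eqref{eq_inv}, for every $\xi\in\R^d$,
\[
\widehat v(\xi)=\widehat{\varphi Ph}(\xi)-\chi_E(\xi)\,\widehat{\varphi h}(\xi)
=\int\widehat\varphi(\xi-\zeta)\big(\chi_E(\zeta)-\chi_E(\xi)\big)\F_Lh(\zeta)\,d\mu(\zeta).
\]
Write $\xi=\zeta+tz$. The integrand vanishes unless the segment from $\zeta$ to $\xi$ meets $\partial E$. If it does, then $\zeta\in\partial_{t|z|}E$, and if moreover $\xi\notin\partial_tE$, then $|z|>1$. By Tonelli's theorem and Cauchy--Schwarz,
\begin{align*}
\int_{\R^d\smallsetminus\partial_tE}|\widehat v|
&\leq\int_{|z|>1}k(z)\int_{\partial_{t|z|}E}|\F_Lh|\,d\mu\,dz
\leq\|h\|\int_{|z|>1}k(z)\,\mu(\partial_{t|z|}E)^{1/2}\,dz .
\end{align*}
For $|z|>1$, Lemma \ref{lem:geo}(i) gives $\mu(\partial_{t|z|}E)\lesssim t|z|^d/\kE$. So, by Lemma \ref{lem:ker}, the right-hand side is $\lesssim(t/\kE)^{1/2}\,\eps\|h\|$. Adding \eqref{eq_near} finishes the proof.
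\end{proof}

\section{Eigenvalue estimates for two domains}\label{sec_two}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $N=\#M_\eps(T)$. We may assume that $N\geq1$.

\smallskip
\noindent{\bf Step 1} (A space of dimension $N$).
The operator $H=\chi_FP(1-\chi_F)$ satisfies $HH^*=T-T^2$. Since $\lambda-\lambda^2>\eps^2$ for $\lambda\in(\eps,1-\eps)$, the operator $HH^*$ has at least $N$ eigenvalues larger than $\eps^2$, and hence so does $H^*H$. The corresponding eigenfunctions of $H^*H$ lie in the range of $1-\chi_F$. Thus there is a space $V\subseteq L^2(G)$ of dimension $N$ such that
\begin{equation}\label{eq_V}
h=0\ \text{ on }F\qquad\text{and}\qquad\eps\|h\|\leq\|Hh\|=\|Ph\|_{L^2(F)},\qquad h\in V.
\end{equation}

\smallskip
\noindent{\bf Step 2} (Concentration near $F$).
Let $F_t$ denote the image of $F+B_t$ in $G$, and define
\[
w(x)=\int_{\R^d}k(z)\,\chi_{F_s}(x-sz)\,dz,\qquad x\in G.
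\]
The probability density $k$ has mass at most $\eps$ outside $B_1$. Therefore
\[
0\leq w\leq1,\qquad w\geq1/2\ \text{ on }F,\qquad w\leq\eps\ \text{ outside }F_{2s}.
\]
Moreover, $\F_Lw(\xi)=\widehat k(s\xi)\,\F_L\chi_{F_s}(\xi)$ vanishes outside $B_1$.

Let $W=\{w\cdot Ph:\ h\in V\}$. For $h\in V$ and $u=w\cdot Ph$, \eqref{eq_V} yields
\begin{equation}\label{eq_chain}
\|u\|_{L^2(G\smallsetminus F_{2s})}\leq\eps\|h\|\leq\|Ph\|_{L^2(F)}\leq2\|u\|_{L^2(F)}.
\end{equation}
It follows that $h\mapsto u$ is injective, so $\dim W=N$, and that $\|u\|^2\leq5\|u\|^2_{L^2(F_{2s})}$. Summing over an orthonormal basis $u_1,\dots,u_N$ of $W$, we obtain
\begin{equation}\label{eq_count}
N\leq5\int_{F_{2s}}\rho(y)\,dy,\qquad
\rho(y):=\sum_{n=1}^N|u_n(y)|^2=\max_{u\in W,\ \|u\|=1}|u(y)|^2 ,
\end{equation}
where the last equality is Cauchy--Schwarz in $\mathbb{C}^N$.

\smallskip
\noindent{\bf Step 3} (Two bounds for $\rho$).
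If $u\in W$, then $\F_Lu$ vanishes outside $E+B_1$. By Lemma \ref{lem:geo}(ii) and \eqref{eq_norm}, this set lies in $\partial_CE$ for a dimensional constant $C\geq1$. So \eqref{eq_sup} and Lemma \ref{lem:geo}(i) give
\begin{equation}\label{eq_rho1}
\rho(y)\lesssim\frac1{\kE},\qquad y\in G.
\end{equation}

Now let $y\in F\smallsetminus\partial_{2s}F$ and $r(y)=\dist(y,\partial F)$. Then $B_{r(y)}(y)\subseteq F$, so $s\leq r(y)\leq L/2$, and Lemma \ref{lem:point} applies to every $h\in V$. For $u=w\cdot Ph$ we have $|u(y)|\leq|Ph(y)|$, while $\|Ph\|_{L^2(F)}+\eps\|h\|\leq4\|u\|$ by \eqref{eq_chain}. Hence
\begin{equation}\label{eq_rho2}
\rho(y)\lesssim\frac{s}{\kE\,r(y)},\qquad y\in F\smallsetminus\partial_{2s}F.
\end{equation}

\smallskip
\noindent{\bf Step 4} (Integration).
We have $F+B_{2s}\subseteq F\cup\partial_{2s}F$, and the image of $\partial_{2s}F$ in $G$ has measure at most $|\partial_{2s}F|$. By \eqref{eq_count}, \eqref{eq_rho1} and \eqref{eq_rho2},
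\[
\kE\,N\lesssim|\partial_{2s}F|+s\int_{F\smallsetminus\partial_{2s}F}\frac{dy}{r(y)}.
\]
Split the last integral over the sets $\{y\in F:\ 2^js<r(y)\leq2^{j+1}s\}$, $j\geq1$. By Lemma \ref{lem:geo}(ii), such a set is empty unless $2^js\lesssim\eta_F$, which leaves $\lesssim\log(2+\eta_F/s)$ values of $j$. By Lemma \ref{lem:geo}(i), each of these contributes at most $|\partial_{2^{j+1}s}F|/(2^js)\lesssim|\partial F|/\kF$. Using Lemma \ref{lem:geo}(i) also for the first term, we conclude that
\[
\kE\,\kF\,N\lesssim|\partial F|\,s+s^d+|\partial F|\,s\,\log(2+\eta_F/s)\lesssim\Phi(|\partial F|,\eps),
\]
because $s\asymp\log(1/\eps)$. Since $|\partial E|=1$, this is \eqref{eq_main}. The case $L=\infty$ is Theorem \ref{th1}, and the case $L<\infty$ is Theorem \ref{th2}.
\end{proof}

\section{The discrete Fourier transform}\label{sec_dis}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $E=\Omega+[-1/2,1/2]^d$, so that $E\cap\Z^d=\Omega$. The set $\partial E$ is the union of the faces shared by a unit cube centered in $\Omega$ and one centered in $\Z^d\smallsetminus\Omega$. Assign each such face to the center of the first cube. This center lies in $\partial\Omega$, and each point of $\partial\Omega$ receives between $1$ and $2d$ faces. Thus
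\begin{equation}\label{eq_faces}
1\leq\#\partial\Omega\leq|\partial E|\leq2d\cdot\#\partial\Omega .
\end{equation}

We check \eqref{eq_reg} for $E$. Let $0<r\leq\eta_E$, and let $x$ lie on a face assigned to $j\in\partial\Omega$. If $r\leq2d$, the part of this face inside $B_r(x)$ contains a $(d-1)$-dimensional cube of side $r/(2d)$. If $r>2d$, let $n=\lfloor r/(2d)\rfloor$. Then $r/(4d)\leq n\leq(\#\partial\Omega)^{1/(d-1)}$, by \eqref{eq_faces}. The faces assigned to points of $\partial\Omega\cap(j+[-n/2,n/2)^d)$ lie within distance $\sqrt d\,(n/2+1)<2dn\leq r$ of $x$, and by \eqref{eq_dreg} there are at least $\kappa_{\partial\Omega}\,n^{d-1}$ of them. As $\kappa_{\partial\Omega}\leq1$, in both cases \eqref{eq_reg} holds with $\kE=(4d)^{1-d}\kappa_{\partial\Omega}$.

By \eqref{eq_faces}, Theorem \ref{th2} applies with $L=1$, and $\Phi(|\partial E||\partial F|,\eps)\lesssim\Phi(\#\partial\Omega\cdot|\partial F|,\eps)$. This proves the claim.
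\end{proof}

\section{Proof of Remark \ref{rem_N}}\label{sec_rem}

Let $\gamma=|\partial E||\partial F|$, $\eps_0=\min\{\eps,1-\eps\}$ and $\tau=\eps_0/2$. For $\lambda\in[0,1]$,
\[
|\chi_{(\eps,1]}(\lambda)-\lambda|\leq\chi_{(\tau,1-\tau)}(\lambda)+\min\{\lambda,1-\lambda\}
=\chi_{(\tau,1-\tau)}(\lambda)+\int_0^{1/2}\chi_{(t,1-t)}(\lambda)\,dt .
\]
We sum over the eigenvalues of $S$ and use $\tr(S)=|E||F|$ to get
\[
\big|\#\{n:\lambda_n>\eps\}-|E||F|\big|\leq\#M_\tau(S)+\int_0^{1/2}\#M_t(S)\,dt .
\]
The remark now follows from \eqref{eq_simple}, since $\log(\gamma/\tau)\leq2\log(\gamma/\eps_0)$ and $\int_0^{1/2}\log(\gamma/t)^d\,dt\lesssim\log(2\gamma)^d\leq\log(\gamma/\eps_0)^d$. \qed

\end{document}
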